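\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathfrak X}\newcommand{\Y}{\mathfrak Y}
\newcommand{\D}{\mathfrak D}\newcommand{\sfH}{\mathsf H}
\newcommand{\cA}{\mathcal A}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bw}{{\textstyle\bigwedge}}
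\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The Jacobian ring of a tropical Landau-Ginzburg model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carl, Pumperla and Siebert attach a formal Landau-Ginzburg model to a toric
degeneration of a log Calabi-Yau pair $(\check X,\check D)$. For unimodular
tropical data we prove that its Jacobian ring is a flat deformation of the whole
cohomology ring of $\check X$, and that its Gauss-Manin system has the form of a
quantum connection. The theorem holds in every dimension. The anticanonical
divisor need not be positive, and the superpotential need not be proper or
algebraic. It follows that the mirror determines the Hodge numbers of $\check X$
and that its extended deformations are unobstructed.
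\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Jacobian ring of a Landau-Ginzburg mirror of a projective manifold
$\check X$ should be a deformation of the cohomology ring of $\check X$. For
toric manifolds this goes back to Batyrev \cite{Bat} and Givental \cite{Gi}.
Without a Fano hypothesis the mirror has to be completed, and the toric
statement, including the comparison with quantum cohomology, is proved in
\cite{FOOO,Ir,CCIT}. There the classical limit is the Stanley-Reisner
presentation. A general $\check X$ has no such presentation. It may have odd
cohomology, and the critical locus of its mirror may have positive dimension.
Much of the work in this setting concerns Hodge numbers \cite{KKP,CP,HL} or a
single period \cite{Jo}, and assumes that $\check X$ is Fano or weak Fano.

Carl, Pumperla and Siebert \cite{CPS} propose a mirror for toric degenerations
of pairs $(\check X,\check D)$ with $\check D$ anticanonical. It is a formal
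scheme $\X$ over $\CC[[t]]$ with a function $W$ defined by broken lines. They
stress that the construction needs no positivity of $\check D$, and for some del
Pezzo surfaces they find the expected number of critical points in a chart. This
paper computes the classical limit of the Jacobian ring and of the Gauss-Manin
system of $(\X,W)$ in all dimensions. Our hypothesis is that the singularities
of the affine structure are simple and unimodular
(Definition~\ref{Def: unimodular}). This makes the generic fibers on both sides
smooth and $\check D$ a normal crossings divisor.

The results are the following.
\begin{enumerate}
\item
The Jacobian ring of $(\X,W)$ is free over $\CC[[t]]$. Modulo $t$ it is the
cohomology ring of $\check X$, with all its Hodge types, and $W$ reduces to
$c_1(\check X)$ (Theorem~\ref{Thm: main}).
\item
The twisted de Rham cohomology of $(\X,W)$ is free over $\CC[[t,u]]$. This is
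the analogue of the Barannikov-Kontsevich theorem \cite{Sa} for these formal
models, which are neither proper nor log smooth.
\item
In a canonical frame the Gauss-Manin connection is
$t\partial_t+u^{-1}\kappa\,\star$. Here $\star$ deforms the cup product of
$\check X$, and $\kappa$ deforms the class of the polarization.
\item
Its monodromy recovers all Hodge numbers of $\check X$
(Corollary~\ref{Cor: Hodge}). This is a form of the duality of Katzarkov,
Kontsevich and Pantev \cite{KKP} that needs no Fano hypothesis.
\item
The critical locus of $W$ is non-empty and has dimension at least $|p-q|$
whenever $h^{p,q}(\check X)\neq0$. If it is finite, its length is
$\dim H^*(\check X)$ (Corollary~\ref{Cor: critical}). Extended deformations of
the mirror are unobstructed (Corollary~\ref{Cor: BTT}).
\end{enumerate}
This falls short of a full mirror theorem: we do not prove that $\star$ is the
product defined by Gromov-Witten invariants.

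The closest earlier work is that of Gross and Siebert \cite{GS2}, continued by
Ruddat \cite{Ru} and by Felten, Filip and Ruddat \cite{FFR}. It expresses the
Hodge groups and the monodromy of a degeneration of Calabi-Yau varieties in
tropical terms, which is the case $\check D=\emptyset$, $W=0$. Tsoi \cite{Ts}
studied the Hodge groups of degenerations of pairs, without a superpotential.
The local models in \S2 and the idea of resolving differential forms by sheaves
on strata come from \cite{GS2}. We need both for non-compact strata and for log
singularities meeting the boundary, so we give proofs. Our resolution (\S3) is
indexed by pairs of cells. This makes it symmetric under the discrete Legendre
transform and compatible with products. The main observation (\S4) is that on
each term the Koszul complex of $dW$ imposes exactly the condition that is
Legendre dual to having no pole along $\check D$. The passage to all orders in
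$t$ (\S5) uses the eigenvalue argument of Katz and Steenbrink \cite{St}.

We work over $\CC$. As in \cite{CPS}, checked symbols refer to the log
Calabi-Yau side. Chern classes and connecting homomorphisms involve universal
signs, which we suppress. They are normalized by the case of $\PP^1$, where
$W=x+t/x$.

\section{Tropical data and the main theorem}

We use the language of toric degenerations from \cite{GS1,GS3}. Let
$(B,\mathscr P,\varphi)$ and $(\check B,\check{\mathscr P},\check\varphi)$ be
Legendre dual polarized tropical manifolds of dimension $n$, oriented and
positive, with embedded cells. We take $\check B$ compact with locally convex
boundary, so $B$ has no boundary but may have unbounded cells. In arguments that
apply to both, $P$ stands for either one.

Let $\Lambda$ be the local system of integral tangent vectors of $P$, and
$\Lambda_\tau$ the tangent lattice of a cell $\tau$. The cells containing $\tau$
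form a fan $\Sigma_\tau$ in $(\Lambda/\Lambda_\tau)_\RR$ with convex support.
The primitive inner normals $\nu\in\Lambda_\tau^\perp$ of this support are the
\emph{boundary normals} of $\tau$. The primitive generators $\xi\in\Lambda_\tau$
of the recession cone of $\tau$ are its \emph{asymptotic directions}. The first
occur only for $\check B$, the second only for $B$. Since $\Sigma_{\check\tau}$
is the normal fan of $\tau$, the asymptotic directions of $\tau$ are the
boundary normals of $\check\tau$.

We assume that the singularities are simple \cite[Def.\,1.60]{GS1}. For each
cell $\tau$ this provides disjoint sets $R_1,\dots,R_r$ of interior codimension
one cells containing $\tau$, and lattice simplices
\[
\Delta_i=\operatorname{conv}\{m_i(v)\}\subset\Lambda_{\tau,\RR},\qquad
\check\Delta_i=\operatorname{conv}\{n_i(\sigma)\}\subset\Lambda_{\tau,\RR}^\perp
\qquad(i=1,\dots,r).
\]
Here $v$ runs over the vertices of $\tau$ and $\sigma$ over the maximal cells
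containing $\tau$. The $n_i(\sigma)$ are the slopes of a convex piecewise linear
function $\psi_i$ on $\Sigma_\tau$ with kink $1$ along the cells in $R_i$ and no
other kinks. The monodromy of the loop through $v,\sigma,v',\sigma'$ is
\begin{equation}\label{Eqn: monodromy}
m\longmapsto m\pm\sum_i\big\langle n_i(\sigma')-n_i(\sigma),m\big\rangle
\big(m_i(v')-m_i(v)\big).
\end{equation}
By the edge vectors of a simplex we mean those issuing from one vertex.

\begin{definition}\label{Def: unimodular}
We call $P$ \emph{unimodular} if for every cell $\tau$
\begin{enumerate}
\item the edge vectors of all $\Delta_i$, together with the asymptotic
directions, are part of a basis of $\Lambda$;
\item the edge vectors of all $\check\Delta_i$, together with the boundary
normals, are part of a basis of $\Lambda^*$.
\end{enumerate}
\end{definition}

The Legendre transform exchanges (1) and (2), so $B$ is unimodular if and only
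if $\check B$ is. We assume this from now on. For closed $B$ it is the standard
simplex condition of \cite{GS2}, imposed on both sides.

Let $(\check\X,\check\D)$ be the projective toric degeneration with intersection
complex $\check B$ constructed in \cite{GS3}, and $L$ its polarization. Write
$(\check X,\check D)$ for the generic fiber of its algebraization. Let $(\X,W)$
be the Landau-Ginzburg model of \cite[Thm.\,4.10]{CPS}. As in
\cite[Assumption~1.1]{CPS}, it depends on a compatible system of consistent wall
structures on $B$, which we take as given. Such a system exists for instance in
the compactifiable case \cite[Prop.\,1.5]{CPS}. On both sides the Newton
polytope of each order zero slab function is understood to be the monodromy
polytope of its cell. Both deformation parameters are called $t$.

Let $\Y$ be the degeneration belonging to $P$, and $Y_k$ its reduction modulo
$t^{k+1}$. We use only the following features of the construction, for which see
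\cite[Thm.\,3.22]{GS1}, \cite[\S1.2, Lem.\,2.34, Prop.\,2.42]{GS3}, \cite{RS} and
\cite[\S2]{CPS}.
\begin{enumerate}
\item[(D1)]
$Y_0$ is a union of toric varieties $Y_\tau$ with momentum polyhedra $\tau$.
Near the open orbit of $Y_\tau$ it is the product of this orbit with the
spectrum of the toric face ring $\CC[\Sigma_\tau]$.
\item[(D2)]
Each interior codimension one cell $\rho$ carries a slab function $f_\rho$ on
$Y_\rho$. The union $Z$ of their zero loci contains no stratum. Away from $Z$
the family $Y_k$ is log smooth, for the log structure given by $t$ and the
boundary divisor. The log structure on $Y_0\setminus Z$ is determined, up to
unique isomorphism, by the piecewise linear function on $P$ and the $f_\rho$. On
each interior codimension two stratum, $\prod_\rho f_\rho^{\,n_\rho}=1$, where
the $n_\rho$ are the cyclically oriented primitive normals.
\item[(D3)]
Near the open orbit of $Y_\rho$, the scheme $Y_k$ has an equation $xy=ft^l$ with
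$f\equiv f_\rho$ modulo $t$.
\item[(D4)]
The forms $\dlog z_1\wedge\dots\wedge\dlog z_n$ on the charts of $\X$ glue to a
log volume form $\mathrm{vol}$.
\item[(D5)]
On $X_\tau$ the superpotential restricts to $\sum_\xi w_\xi$, where $\xi$ runs
over the asymptotic directions of $\tau$ and $w_\xi$ is the corresponding
regular monomial.
\end{enumerate}
We identify $\Lambda_\tau$ with the character lattice of $Y_\tau$ so that
$w_\xi$ has exponent $\xi$. Slab functions are written in the chart of a vertex,
where they have non-zero constant term.

\begin{lemma}\label{Lem: f_i}
The functions $f_\rho|_{Y_\tau}$ with $\rho\in R_i$ are constant multiples of
one polynomial $f_i$ with Newton polytope $\Delta_i$. For the other
$\rho\supseteq\tau$ the restriction is constant.
\end{lemma}

\begin{proof}
By \eqref{Eqn: monodromy} the Newton polytope of $f_\rho|_{Y_\tau}$ is
$\Delta_i$ for $\rho\in R_i$ and a point otherwise. A polynomial with Newton
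polytope $\Delta_i$ is linear in suitable coordinates, hence irreducible. By the
relation in (D2), the cells on which a given such polynomial occurs form a
balanced subfan of the corner locus of $\psi_i$. This locus is a tropical
hyperplane times a linear space, cut by half-spaces in the directions of the
linear space. It has no proper non-empty balanced subfan of the same dimension.
\end{proof}

Let $j$ be the inclusion of the complement in $Y_0$ of $Z$ and of all strata of
codimension at least two. On this open set consider differential forms with log
poles along $t=0$, but \emph{without poles along the boundary divisor}. Write
$\Omega^p$ for the push-forward under $j$ of the relative such forms, and
$\tilde\Omega^p$ for that of the absolute ones. On $\X$ let $\Theta^p$ be the
push-forward of the relative log polyvector fields, placed in degree $-p$. The
\emph{Jacobian ring} and the \emph{twisted de Rham cohomology} are
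\[
\Jac(\X,W)=\mathbb H^*\big(\X,(\Theta^\bullet,\iota_{dW})\big),\qquad
\cH=\mathbb H^*\big(\X,(\Omega^\bullet[[u]],\,ud+dW\wedge)\big).
\]
Contraction with $\mathrm{vol}$ identifies $(\Theta^\bullet,\iota_{dW})$ with
$(\Omega^\bullet,dW\wedge)[n]$. The Gauss-Manin connection
$\nabla=\nabla_{t\partial_t}$ on $\cH[u^{-1}]$ is recalled in \S5.

\begin{theorem}\label{Thm: main}
Let $B$ be unimodular. There is a bigraded $\CC$-algebra
$\sfH=\bigoplus\sfH^{p,q}$ with classes $c,\lambda\in\sfH^{1,1}$, all defined by
the tropical data, with the following properties.
\begin{enumerate}
\item
$\check X$ is smooth and $h^{p,q}(\check X)=\dim\sfH^{p,q}$. There is an
isomorphism of graded algebras $\sfH\otimes\CC((t))\simeq H^*_{dR}(\check X)$
that takes $c$ to $c_1(\check X)$ and $\lambda$ to $c_1(L)$.
\item
$\Jac(\X,W)$ is a free $\CC[[t]]$-module of finite rank. There is an isomorphism
of algebras
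\[
\Jac(\X,W)/t\simeq\sfH
\]
that puts $\sfH^{p,q}$ in degree $q-p$ and takes $W$ to $c$.
\item
There are canonical isomorphisms $\cH\simeq\sfH[[t,u]]$ of modules and
$\Jac(\X,W)\simeq(\sfH[[t]],\star)$ of algebras, the second lifting (2), under
which
\[
\nabla=t\partial_t+u^{-1}\kappa\,\star\qquad
\text{for some }\kappa\in\lambda+t\,\sfH[[t]].
\]
\end{enumerate}
\end{theorem}

\section{Toric local models}

Fix a closed point $x$ in the open orbit of $Y_\tau$ and put
$I=\{i\mid f_i(x)=0\}$. Let $\phi$ be the strictly convex function on
$\Sigma_\tau$ induced by $\varphi$ or $\check\varphi$. Define the monoid
\[
Q=\big\{(m,a,b)\in\Lambda/\Lambda_\tau\oplus\ZZ\oplus\ZZ^I\ \big|\
m\in|\Sigma_\tau|,\ a\ge\phi(m),\ b_i\ge\psi_i(m)\big\}\times\NN^{\dim\tau-|I|}.
\]
Write $t=z^{e_t}$ and $F_i$ for the monomials of the unit vectors in the
directions of $a$ and $b_i$, and $y_j$ for those of the last factor. Then
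$\CC[Q]/t=\CC[\Sigma_\tau][F_i,y_j]$. The slab function of this family is $F_i$
for $\rho\in R_i$, $i\in I$, and $1$ otherwise.

Call a facet normal of $Q$ \emph{horizontal} if it vanishes on $e_t$. The
horizontal normals are the functions $\theta_{i,s}=b_i-\langle s,m\rangle$ for
the vertices $s$ of $\check\Delta_i$, the boundary normals $\nu$, and the
coordinates of the last factor. By Definition~\ref{Def: unimodular},(2) they are
part of a lattice basis. So $\Spec\CC[Q]$ is smooth over the locus $t\neq0$, and
its boundary divisor has normal crossings there.

\begin{proposition}\label{Prop: local models}
The henselizations of $Y_k$ at $x$ and of $\Spec\CC[Q]/t^{k+1}$ at the origin
are isomorphic, compatibly in $k$. The isomorphisms respect $t$ and the log
structures away from $Z$.
\end{proposition}

\begin{proof}
\emph{Step 1: The central fiber} (compare \cite[Thm.\,2.6]{GS2}). The $f_i$,
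$i\in I$, are part of a coordinate system $(f_i,y_j)$ on the open orbit at $x$.
Extend these functions to $Y_0$ by (D1). For $\rho\in R_i$, Weierstrass
preparation writes $f_\rho$ as a unit times $f_i-g_\rho$, with $g_\rho$
independent of $f_i$ and zero on $Y_\tau$. Let $\rho,\rho'\in R_i$ and
$\tau'=\rho\cap\rho'$. The Newton polytopes of $f_\rho$ and $f_{\rho'}$ on
$Y_{\tau'}$ share the face $\Delta_i$, so they are not independent. By
Lemma~\ref{Lem: f_i} for $\tau'$, the two functions are proportional on
$Y_{\tau'}$. Hence the $g_\rho$ are restrictions of one function $g_i$ on $Y_0$.
Take $F_i=f_i-g_i$ as new coordinates.

Now $f_\rho$ is a unit $\epsilon_\rho$ times the slab function of the model, and
the $\epsilon_\rho$ satisfy the relation in (D2). We look for homomorphisms
$h_\sigma:\Lambda/\Lambda_\tau\to\cO^\times_{Y_\sigma}$ with
$h_{\sigma'}/h_\sigma=\epsilon_\rho^{-n_\rho}$ on $Y_\rho$, whenever
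$\rho=\sigma\cap\sigma'$ and $n_\rho$ is positive on $\sigma'$. On a stratum
$Y_{\tau'}$ these equations are consistent by (D2), and they determine all
$h_\sigma$ with $\sigma\supseteq\tau'$ from any one of them. Units extend from
$\partial Y_{\tau'}$ to $Y_{\tau'}$, so a solution exists by induction on
$\dim\tau'$. The substitution $z^m\mapsto h_\sigma(m)z^m$ removes the
$\epsilon_\rho$. This proves the case $k=0$.

\emph{Step 2: The tangent sheaf is Cohen-Macaulay.} Let $\cT$ be the sheaf of
vector fields on $\Spec\CC[Q]$ that annihilate $t$ and are tangent to the
boundary divisor. Let $E_\theta$ be the toric divisor of a facet normal
$\theta$. The torus vector field $\theta$ may have a simple pole along
$E_\theta$ if $\theta$ is horizontal and not a boundary normal. These $\theta$
are linearly independent. So $\cT$ is the direct sum of the corresponding
$\cO(E_\theta)$ and a free sheaf.

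The divisors $y_j=0$ are principal. For $\theta=\theta_{i,s}$ the function $F_i$
gives $E_\theta\sim-\sum_{s'\neq s}E_{\theta_{i,s'}}$. Choose
$e\in Q^{\rm gp}_\QQ$ on which the $\theta_{i,s'}$, $s'\ne s$, take the value
$-1$ and all other horizontal normals vanish. After adding a large multiple of
$e_t$, the remaining normals are positive on $e$. For small rational
$\varepsilon>0$ the divisor $-\sum_{s'\neq s}E_{\theta_{i,s'}}$ is the
round-down of $\operatorname{div}z^{\varepsilon e}$. Its module of sections is
therefore a direct summand of $\CC[\frac1NQ]$ for some $N$, a conic module in
the sense of \cite{BG}. It is Cohen-Macaulay by Hochster's theorem. Hence so is
each $\cT/t^{k+1}$. In particular $\cT/t^{k+1}$ is the push-forward of its
restriction to the complement of $Z$.

\emph{Step 3: Induction on $k$.} Let $U$ be the henselization of $Y_0$, and
suppose an isomorphism modulo $t^k$ is given. Any two liftings of it differ by a
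section of $\cT/t$. Liftings exist locally away from $Z$ by log smoothness
\cite[3.14]{Ka}.

Let $Z'$ be the part of $Z$ in strata of codimension at least two. Near a point
of $Z\setminus Z'$ both families have the form (D3). The substitutions
$x\mapsto\epsilon x+\beta t^l$, $y\mapsto\epsilon'y+\beta't^l$ change $f$ modulo
$t$ by an arbitrary unit factor and an arbitrary element of $(x,y)$. So the
isomorphism of central fibers lifts locally to order $k$. The given isomorphism
differs from this lifting by an automorphism that is trivial modulo $t$. This
automorphism is the exponential of a section of $t\cT/t^k\cT$, and so it lifts.

Thus the liftings form a $\cT/t$-torsor on $U\setminus Z'$. Since $Z'$ has
codimension at least three, Step~2 gives $H^1(U\setminus Z',\cT/t)=0$. So a
lifting exists on $U\setminus Z'$. It extends to $U$ because both schemes are
Cohen-Macaulay.
\end{proof}

By (D3), a section of $\Omega^p_{Y_0}$ is a tuple of log forms $\alpha_\sigma$
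on the components $Y_\sigma$ which agree along the interior divisors $Y_\rho$
and have no pole along the boundary.

\begin{corollary}\label{Cor: flat}
The sheaves $\Omega^p_{Y_k}$ and $\tilde\Omega^p_{Y_k}$ are coherent, flat over
$\CC[t]/t^{k+1}$ and compatible with reduction modulo powers of $t$. The
sequence
\begin{equation}\label{Eqn: absolute}
0\longrightarrow\Omega^{p-1}\xrightarrow{\ \dlog t\,\wedge\ }\tilde\Omega^p
\longrightarrow\Omega^p\longrightarrow0
\end{equation}
is exact. The generic fiber of $\Y$ is smooth, and on it $\Omega^p$ is the usual
sheaf of $p$-forms.
\end{corollary}

\begin{proof}
We may work in the local model. For $e\in Q$ let $V_e\subset Q^{\rm gp}_\CC$ be
the common kernel of the horizontal normals that vanish on $e$. The absolute and
relative reflexive forms with log poles along $t=0$ are \cite{Da}
\[
\bigoplus_{e\in Q}z^e\,\bw^pV_e\qquad\text{and}\qquad
\bigoplus_{e\in Q}z^e\,\bw^p(V_e/\CC e_t).
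\]
Since $V_{e+e_t}=V_e$, these modules are flat over $\CC[t]$, and they fit into
\eqref{Eqn: absolute}. It remains to see that their reductions modulo $t^{k+1}$
are push-forwards under $j$. By the five lemma it suffices to treat relative
forms and $k=0$.

Let $e$ be a weight of $\CC[Q]/t$, with first entry $m$. A tuple of weight $e$
is a single element of $\bw^p(Q^{\rm gp}_\CC/\CC e_t)$. It must be annihilated
by each horizontal normal that vanishes on $e$ and defines a divisor in some
component $Y_\sigma$ with $m\in\sigma$. But every horizontal normal vanishing on
$e$ defines such a divisor. For $\theta_{i,s}$ take $\sigma\ni m$ in the domain
where $\psi_i=s$. For $\nu$ take $\sigma\ni m$ with a facet in $\nu^\perp$. So
the tuples of weight $e$ form $\bw^p(V_e/\CC e_t)$, as required.
\end{proof}

\section{Differential forms at $t$-order zero}

On a component $Y_\sigma$ the log forms are
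$\cO_{Y_\sigma}\otimes\bw\Lambda_\sigma$, with $m$ standing for $\dlog z^m$. Fix
cells $\omega\subseteq\tau$, and use the chart at a vertex of $\omega$ to
identify all $\Lambda_\sigma$, $\sigma\supseteq\tau$, with one lattice
$\Lambda$. By (D3) and Lemma~\ref{Lem: f_i}, along $Y_\omega$ the
trivializations of $\sigma$ and $\sigma'$ are related by
\begin{equation}\label{Eqn: transition}
m\longmapsto m+\sum_i\big\langle n_i(\sigma)-n_i(\sigma'),m\big\rangle\dlog f_i .
\end{equation}
Define $\cK_{\omega,\tau}$ as the sheaf on $Y_\omega$ of those forms which are
regular in the trivialization of every $\sigma\supseteq\tau$ and are annihilated
by $\iota_\nu$ for every boundary normal $\nu$ of $\tau$. It is a sheaf of
graded algebras. It is preserved by $d$, because $\dlog f_i$ is closed.

Order the pairs $\omega\subseteq\tau$ by inclusion of the intervals
$[\omega,\tau]$. Shrinking $\omega$ restricts forms and enlarging $\tau$ removes
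conditions. So the $\cK_{\omega,\tau}$ form a diagram $\cK$ on this poset, with
a map from $\Omega^\bullet_{Y_0}$.

Let $G_{\omega,\tau}$ be the group generated by the transformations
\eqref{Eqn: monodromy} with $v,v'\in\omega$ and $\sigma,\sigma'\supseteq\tau$.
Put
\[
\cI_{\omega,\tau}=\big\{\alpha\in(\bw\Lambda_\CC)^{G_{\omega,\tau}}\ \big|\
\iota_\nu\alpha=0\text{ for all boundary normals $\nu$ of $\tau$}\big\}.
\]
This space does not depend on the choice of chart.

\begin{lemma}\label{Lem: strata}
The sheaf $\cK_{\tau,\tau}$ is locally free, and its restriction to $Y_\omega$
is $\cK_{\omega,\tau}$. The sheaf $\cK_{\omega,\tau}$ has no higher cohomology,
and
\[
\Gamma(Y_\omega,\cK_{\omega,\tau})=\CC[w_\xi]\otimes\cI_{\omega,\tau},
\]
where $\xi$ runs over the asymptotic directions of $\omega$. Moreover,
$\cI_{\omega,\tau}$ is a free module over the exterior algebra on these $\xi$.
\end{lemma}

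\begin{proof}
Let $A_i$ and $\check A_i$ be the complex tangent spaces of $\Delta_i$ and
$\check\Delta_i$. On the exterior algebra, \eqref{Eqn: transition} is a product
of commuting operators $1+\dlog f_i\wedge\iota_s$ with $s\in\check A_i$. The
$f_i$ have no common factor on $Y_\omega$. Hence, in one fixed trivialization,
\begin{equation}\label{Eqn: K}
\cK_{\omega,\tau}=\big\{\alpha\in\cO_{Y_\omega}\otimes\bw\Lambda\ \big|\
\iota_\nu\alpha=0,\ \ \dlog f_i\wedge\iota_s\alpha\text{ regular for all $i$ and }
s\in\check A_i\big\}.
\end{equation}
By unimodularity there is a decomposition
\[
\Lambda_\CC=\bigoplus_i(A_i\oplus A_i')\oplus A_\partial\oplus A_0 .
\]
Here $A_i'$ is dual to $\check A_i$ and $A_\partial$ is dual to the span of the
$\nu$. All other pairings with these covectors vanish, and $A_0$ contains the
asymptotic directions. Let $\cN_i\subset\cO\otimes\bw A_i$ consist of the forms
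$\alpha$ with $\dlog f_i\wedge\alpha$ regular. Then \eqref{Eqn: K} reads
\begin{equation}\label{Eqn: tensor}
\cK_{\omega,\tau}=\bigotimes_i\Big(\cO\otimes\bw A_i\ \oplus\
\cN_i\otimes\bw^{>0}A_i'\Big)\otimes\bw A_0 .
\end{equation}
Near a zero of $f_i$, the form $df_i$ extends to a basis $df_i,e_2,e_3,\dots$ of
$\cO\otimes A_i$. Then $\cN_i$ has the basis $df_i\wedge e_J$, $f_ie_J$. This
holds on $Y_\tau$ and on $Y_\omega$ alike, which proves the first assertion.

Formula \eqref{Eqn: K} involves only $f_i|_{Y_\omega}$, whose Newton polytope is
a face of $\Delta_i$. So in \eqref{Eqn: tensor} we may replace $A_i$ by the
tangent space of this face, say of dimension $a_i$, drop the indices with
$a_i=0$, and enlarge $A_0$. The monomials of the $f_i$ and the $w_\xi$ define a
proper toric morphism
\[
\pi:Y_\omega\longrightarrow\prod_i\PP^{a_i}\times\Spec\CC[w_\xi].
\]
By Definition~\ref{Def: unimodular},(1) it is surjective on cocharacter
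lattices, so $R\pi_*\cO=\cO$. The sheaf $\cN_i$ is pulled back from $\PP^a$,
$a=a_i$. There its part of degree $p$ is $\Omega^p(\log(\partial+H))(-H)$, with
$\partial$ the toric boundary and $H$ the hyperplane $f_i=0$. Since
$\Omega^1(\log(\partial+H))\simeq T_{\PP^a}(-1)$, this is
$\Omega_{\PP^a}^{a-p}(a-p)$. By Bott's formula it is acyclic for $p<a$, and it
is $\cO$ for $p=a$. Therefore
\[
R\Gamma(\cK_{\omega,\tau})=\CC[w_\xi]\otimes
\bigotimes_i\Big(\bw A_i\ \oplus\ \bw^{a_i}A_i\otimes\bw^{>0}A_i'\Big)
\otimes\bw A_0 .
\]
The constant forms appearing here are those with $\iota_\nu\alpha=0$ and
$m\wedge\iota_s\alpha=0$ for all $m\in A_i$, $s\in\check A_i$. The second
condition is invariance under $G_{\omega,\tau}$. The last assertion holds
because the $\xi$ are independent vectors in $A_0$.
\end{proof}

\begin{proposition}\label{Prop: resolution}
The map $\Omega^p_{Y_0}\to R\varprojlim\cK^p$ is a quasi-isomorphism.
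\end{proposition}

\begin{proof}
For $\check B$, the pairs $\omega\subseteq\tau$ index the cells of a regular
CW-decomposition. The cell of a pair is the union of the barycentric simplices
whose vertices correspond to elements of $[\omega,\tau]$. The poset of pairs for
$B$ is the same. So in both cases $R\varprojlim$ is computed by the cellular
cochain complex, with $\cK^p_{\omega,\tau}$ in degree $\dim\tau-\dim\omega$.

Filter this complex by $\dim\tau$. By Lemma~\ref{Lem: strata}, the graded piece
of $\tau$ is the locally free sheaf $\cK^p_{\tau,\tau}$ tensored with
\[
\cO_{Y_\tau}\longrightarrow\bigoplus_{\dim\omega=\dim\tau-1}\cO_{Y_\omega}
\longrightarrow\bigoplus_{\dim\omega=\dim\tau-2}\cO_{Y_\omega}
\longrightarrow\cdots .
\]
On an affine toric chart, a monomial survives on the faces in some interval
$[\omega_0,\tau]$. The complex of this interval is exact unless $\omega_0=\tau$.
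So each graded piece, and hence the whole complex, has cohomology only in degree
zero.

A cocycle of degree zero is a family $\alpha_\tau\in\cK^p_{\tau,\tau}$
compatible with restriction. The maximal cells containing $\tau$ are connected
through codimension one cells containing $\tau$, and each boundary normal of
$\tau$ belongs to a boundary cell of codimension one containing $\tau$. So such
a family is the same as a tuple $(\alpha_\sigma)$ that agrees along the interior
$Y_\rho$ and has no residue along the boundary.
\end{proof}

All of this applies also to absolute forms. One replaces $\Lambda$ by the
lattice $\tilde\Lambda$ of exponents of monomials, an extension of $\Lambda$ by
$\ZZ\cdot\dlog t$, and obtains diagrams $\tilde\cK$ and $\tilde\cI$. For any
maximal cell $\sigma\supseteq\tau$, the order of vanishing
$\ord_\sigma:\tilde\Lambda\to\ZZ$ splits the extension. The monomials of the
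$f_i$ and the $w_\xi$ lie in its kernel. So this splitting gives
\begin{equation}\label{Eqn: splitting}
\tilde\cK_{\omega,\tau}=\cK_{\omega,\tau}\ \oplus\ \dlog t\wedge\cK_{\omega,\tau}.
\end{equation}

\section{The Jacobian ring at $t$-order zero}

Define a diagram of finite-dimensional graded vector spaces by
\[
\cA_{\omega,\tau}(P)=\big\{\alpha\in\cI_{\omega,\tau}\ \big|\ \xi\wedge\alpha=0
\text{ for all asymptotic directions $\xi$ of $\omega$}\big\}.
\]
For $P=\check B$ there are no asymptotic directions, and $\cA(\check B)=\cI$ is
a diagram of algebras. The algebra in Theorem~\ref{Thm: main} is
\[
\sfH^{p,q}=R^q\varprojlim\cA^p(\check B),
\]
with the cup product.

A pair $\omega\subseteq\tau$ in $B$ corresponds to the pair
$\check\tau\subseteq\check\omega$ in $\check B$. The tangent lattices are dual,
the two monodromy groups are generated by the same loops, and the asymptotic
directions of $\omega$ are the boundary normals of $\check\omega$. Contraction
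with $\mathrm{vol}$ turns $\iota_\xi$ into $\xi\wedge$. It therefore gives an
isomorphism of diagrams
\begin{equation}\label{Eqn: Legendre}
\cA^p(\check B)\simeq\cA^{n-p}(B).
\end{equation}

\begin{proposition}\label{Prop: central}
\begin{enumerate}
\item
$H^q(\check X_0,\Omega^p)=\sfH^{p,q}$, and
$\mathbb H^*(\check X_0,(\Omega^\bullet,d))=\sfH$ as algebras.
\item
$\mathbb H^*(X_0,(\Theta^\bullet,\iota_{dW}))=\sfH$ as algebras, with
$\sfH^{p,q}$ in degree $q-p$.
\item
$\mathbb H^*(X_0,(\Omega^\bullet[[u]],ud+dW\wedge))=\sfH[[u]]$, compatibly with
(2) modulo $u$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{Prop: resolution} and Lemma~\ref{Lem: strata}, each of these
groups is the derived limit of the diagram of complexes
$\CC[w_\xi]\otimes\cI_{\omega,\tau}$. For $\check B$ this is $\cA(\check B)$. Its
differential is zero because constant forms are closed. All maps involved are
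maps of diagrams of differential graded algebras, so they respect cup products.
This proves (1).

For $B$, (D5) gives $dW=\sum_\xi w_\xi\,\xi$ along $X_\omega$. Since
$\cI_{\omega,\tau}$ is free over the exterior algebra on the $\xi$, the complex
$(\CC[w_\xi]\otimes\cI_{\omega,\tau},dW\wedge)$ is a direct sum of Koszul
complexes of the regular sequence $(w_\xi)$. Its cohomology is represented by
the constant forms divisible by all $\xi$. In other words, the inclusion
\begin{equation}\label{Eqn: Koszul}
\big(\cA_{\omega,\tau}(B),0\big)\longrightarrow
\big(\Gamma(\cK_{\omega,\tau}),dW\wedge\big)
\end{equation}
is a quasi-isomorphism. These inclusions form a map of diagrams.

Under contraction with $\mathrm{vol}$, the sheaf $\cK_{\omega,\tau}$ becomes the
sheaf of polyvector fields that are regular in every trivialization. This is an
algebra under the wedge product, and $\iota_{dW}$ is a derivation of it. By
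\eqref{Eqn: Legendre}, the map \eqref{Eqn: Koszul} becomes the inclusion of the
subalgebra $\cA_{\check\tau,\check\omega}(\check B)$ of constant invariant
polyvector fields killed by all $\iota_\xi$. This proves (2).

Finally $ud$ kills constant forms. So \eqref{Eqn: Koszul} extends
$\CC[[u]]$-linearly to a chain map for the differential $ud+dW\wedge$. It is a
quasi-isomorphism modulo $u$ between $u$-adically complete complexes without
$u$-torsion, hence a quasi-isomorphism. This proves (3).
\end{proof}

A diagram of torsors under $\cA^1(\check B)$ has a class in $\sfH^{1,1}$. To a
pair $\omega\subseteq\tau$ in $\check B$ we attach two torsors. The first
consists of the invariant vectors $m$ with $\langle\nu,m\rangle=1$ for all
boundary normals of $\tau$. It is non-empty by unimodularity. The second is the
affine span of $\omega$, pushed out along
$\Lambda_{\omega,\RR}\subset\cA^1_{\omega,\tau}$. We define $c$ and $\lambda$ as
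their classes.

Define $\tilde\cA\subset\tilde\cI$ in the same way as $\cA$. By
\eqref{Eqn: splitting} there is an exact sequence of diagrams
\begin{equation}\label{Eqn: tropical absolute}
0\longrightarrow\cA^{p-1}(P)\longrightarrow\tilde\cA^p(P)\longrightarrow
\cA^p(P)\longrightarrow0 .
\end{equation}
Let $\delta$ be its connecting homomorphism. It lowers $p$, so it is nilpotent.

\begin{lemma}\label{Lem: classes}
\begin{enumerate}
\item
The divisor $\check\D$ and the line bundle $L$ have classes in
$\mathbb H^2(\check\X,\tilde\Omega^\bullet)$. These map to $c_1(\check X)$ and
$c_1(L)$ on the generic fiber, and to $c$ and $\lambda$ on $\check X_0$.
\item
Under Proposition~\ref{Prop: central},(2), the function $W$ has class $c$.
\item
For $P=B$, the isomorphism \eqref{Eqn: Legendre} turns $\delta$ into the cup
product with $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both classes come from torsors under the sheaf of closed sections of
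$\tilde\Omega^1$. For $\check\D$ take the closed one-forms with a log pole of
residue $1$ along $\check\D$. They exist locally: in the local model take
$\dlog z^e$, where the boundary normals equal $1$ on $e$ and the other
horizontal normals vanish. After push-out to $\cK_{\omega,\tau}$, this torsor
contains the constant forms with residue $1$. So its class on $\check X_0$ is
$c$.

For $L$ take the torsor given by $\dlog$ of the transition functions. A vertex
$v$ of $\check B$ defines a section $\vartheta_v$ of $L|_{\check X_0}$ that
trivializes $L$ on the affine chart of $v$. The stratum $\check X_\omega$ is
covered by the charts with $v\in\omega$, and on it
$\dlog(\vartheta_{v'}/\vartheta_v)$ is the constant form $v'-v$. So after
push-out to $\cK_{\omega,\tau}$ each vertex of $\omega$ gives a global section
of the torsor, and two of these differ by $v'-v$. This is the torsor defining
$\lambda$.

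(2) Under Legendre duality, the torsor defining $c$ consists of the constant
invariant vector fields $\theta$ with $\langle\theta,\xi\rangle=1$ for all
asymptotic directions. These satisfy $\iota_{dW}\theta=W$ on the stratum. So $W$
is cohomologous to the cocycle of their differences.

(3) Each maximal cell $\sigma\supseteq\tau$ splits
\eqref{Eqn: tropical absolute} at $\omega\subseteq\tau$, by
\eqref{Eqn: splitting}. Two splittings differ by contraction with
$\ord_\sigma-\ord_{\sigma'}$. This is a difference of slopes of $\varphi$, hence
the vector between the vertices $\check\sigma$ and $\check\sigma'$ of
$\check\tau$. Contraction of forms becomes the wedge product of polyvectors. So
the extension is induced by the torsor defining $\lambda$.
\end{proof}

\section{The Gauss-Manin connection}

Choose a finite affine cover of $\X$. Let $C$ and $\tilde C$ be the \v Cech
complexes of $\Omega^\bullet[[u]]$ and $\tilde\Omega^\bullet[[u]]$ with the
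differential $ud+dW\wedge$, and let $D$, $\tilde D$ be the total differentials.
By Corollary~\ref{Cor: flat}, their terms have the form $V[[t,u]]$ for vector
spaces $V$, their reductions modulo $t$ are the corresponding complexes on
$X_0$, and $\tilde C\to C$ has a $\CC[[t,u]]$-linear section $s$. Define
$\nabla$ by
\[
\tilde D\,s(\alpha)=s(D\alpha)+\dlog t\wedge u\nabla\alpha .
\]
Then $\nabla$ commutes with $D$ and satisfies $[\nabla,t]=t$. On cohomology,
$u\nabla$ is the connecting homomorphism of \eqref{Eqn: absolute}. The elements
of $\tilde\cA$ are closed under $ud+dW\wedge$. So
\eqref{Eqn: tropical absolute} maps to the resolution of \eqref{Eqn: absolute}
on $X_0$, and
\begin{equation}\label{Eqn: residue}
u\nabla=\delta\qquad\text{on }H(C/t).
\end{equation}
The same construction with $W=0$ and $u=1$ applies to the de Rham complex of
$\check\X$.

\begin{lemma}\label{Lem: Katz}
Let $\mathbb K$ be a field of characteristic zero and $C$ a complex of
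$\mathbb K[t]$-modules without $t$-torsion, with $h=\dim H(C/t)$ finite. Let
$\nabla$ be a $\mathbb K$-linear chain map with $[\nabla,t]=t$ that is nilpotent
on $H(C/t)$. Then $\dim H(C/t^{k+1})=(k+1)h$ for all $k$, and the generalized
kernel of $\nabla$ on $H(C/t^{k+1})$ maps isomorphically to $H(C/t)$.
\end{lemma}

\begin{proof}
Consider $0\to t^kC/t^{k+1}C\to C/t^{k+1}\to C/t^k\to0$. The only eigenvalue of
$\nabla$ on the cohomology of the first term is $k$. By induction its
eigenvalues on that of the last term are $0,\dots,k-1$. The connecting map
commutes with $\nabla$ and therefore vanishes. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: main}]
(1) Let $C$ be the \v Cech complex of $(\Omega^\bullet,d)$ on $\check\X$. By
Proposition~\ref{Prop: central},(1) and homological perturbation, $C$ is
homotopy equivalent to a complex $(\sfH[[t]],\partial)$. By
\eqref{Eqn: residue}, Lemma~\ref{Lem: Katz} applies. Its dimension count forces
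$\partial\equiv0$ modulo every power of $t$. So $H(C)$ is free, with reduction
$\sfH$.

The connection $\nabla$ is a derivation of the cup product, since
$\tilde\Omega^\bullet\to\Omega^\bullet$ is a square-zero extension of
differential graded algebras. Hence its generalized kernels on the
$H(C/t^{k+1})$ are subalgebras. Their limit is a graded subalgebra of $H(C)$
that maps isomorphically to $\sfH$. This gives an algebra isomorphism
$\sfH[[t]]\simeq H(C)$. By Corollary~\ref{Cor: flat} and formal GAGA,
$\check X$ is smooth and $H(C)[t^{-1}]=H^*_{dR}(\check X)$. The classes in
Lemma~\ref{Lem: classes},(1) come from absolute forms, so $\nabla$ kills them.
They are thus the images of $c$ and $\lambda$.

Semicontinuity gives $h^{p,q}(\check X)\le\dim\sfH^{p,q}$. Both sides sum to
$\dim H^*_{dR}(\check X)$, so equality holds.

(2) Now let $C$ be the complex on $\X$. By Proposition~\ref{Prop: central},(2)
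it is homotopy equivalent to a complex $(\sfH[[t,u]],\partial)$. By
Proposition~\ref{Prop: central},(3) and \eqref{Eqn: residue},
Lemma~\ref{Lem: Katz} applies to $C[u^{-1}]$ over $\mathbb K=\CC((u))$, with
$h=\dim\sfH$. So $\partial$ vanishes modulo every power of $t$ after inverting
$u$, and hence $\partial=0$. It follows that $\cH$ is free and that its
formation commutes with reduction modulo $t$ and $u$. In particular
$\Jac(\X,W)=\cH/u$ is free over $\CC[[t]]$. Restriction to $X_0$ is a ring
homomorphism and identifies $\Jac(\X,W)/t$ with $\sfH$. The class of $W$ is
given by Lemma~\ref{Lem: classes},(2).

(3) By Lemma~\ref{Lem: classes},(3), the operator $u\nabla$ acts on
$\cH/t=\sfH[[u]]$ as multiplication by $\lambda$. Lift this frame to $\cH$ and
write $u\nabla=ut\partial_t+M(t,u)$. We claim that exactly one lift makes $M$
independent of $u$. This is the usual Birkhoff factorization. Suppose $M$ is
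independent of $u$ modulo $t^k$, with $k\geq1$. A change of frame $1+t^kS(u)$
adds $ukS+[\lambda,S]$ to the coefficient of $t^k$. The part of this expression
that depends on $u$, divided by $u$, is
\[
kS+\big[\lambda,(S-S(0))/u\big].
\]
As an operator on $S$ this is $k$ plus a nilpotent operator, so it is bijective.
The claim follows by induction.

This frame gives $\cH\simeq\sfH[[t,u]]$. Let $\zeta\in\cH/u=\Jac(\X,W)$ be the
image of $1\in\sfH$. It is congruent to $1$ modulo $t$, so $a\mapsto a\zeta$
identifies $\Jac(\X,W)$ with $\cH/u=\sfH[[t]]$. Let $\star$ be the resulting
product. To compute $M$, choose log vector fields $\eta_\alpha$ lifting
$t\partial_t$ on the members of the cover. They exist by
Proposition~\ref{Prop: local models}, and contraction with them splits
\eqref{Eqn: absolute}. With this splitting, $u\nabla$ modulo $u$ is the product
with the class $\kappa\in\Jac(\X,W)$ of the cocycle
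$(\eta_\alpha W,\ \eta_\alpha-\eta_\beta)$. So $M=\kappa\,\star$, and
$\kappa\equiv\lambda$ modulo $t$.
\end{proof}

\section{Hodge numbers, critical points and deformations}

Katzarkov, Kontsevich and Pantev \cite{KKP} define Hodge numbers of a
Landau-Ginzburg model by the monodromy around $W=\infty$. This monodromy is
mirror to $c_1(\check X)$, which is why they assume $\check X$ to be Fano. The
monodromy around $t=0$ is mirror to the polarization and serves in general. Let
$N$ be the residue of $\nabla$ on $(\cH^k/t)[u^{-1}]$, and $\mathsf M$ its
monodromy weight filtration centered at $k$.

\begin{corollary}\label{Cor: Hodge}
The odd graded pieces of $\mathsf M$ vanish, and
\[
\dim\gr^{\mathsf M}_{2p}(\cH^{p+q}/t)[u^{-1}]=h^{n-p,q}(\check X).
\]
\end{corollary}

\begin{proof}
We have $\cH^k/t=\bigoplus_{p+q=k}\sfH^{n-p,q}[[u]]$ and $N=u^{-1}\lambda$. By
Theorem~\ref{Thm: main},(1), the class $\lambda$ satisfies the hard Lefschetz
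theorem on $\sfH$. So $\sfH^{n-p,q}$ has weight $k+n-(n-p+q)=2p$.
\end{proof}

Let $\X_\eta$ be the rigid analytic generic fiber of $\X$. It is smooth by
Corollary~\ref{Cor: flat}.

\begin{corollary}\label{Cor: critical}
The critical locus of $W$ on $\X_\eta$ is non-empty. If its dimension is $d$,
then $h^{p,q}(\check X)=0$ for $|p-q|>d$. If it is finite, its length is
$\dim H^*(\check X)$.
\end{corollary}

\begin{proof}
The ring $\Jac(\X,W)[t^{-1}]$ is the hypercohomology of the Koszul complex of
$dW$ on $\X_\eta$, and it is non-zero. The cohomology sheaves of this complex
are supported on the critical locus and lie in degrees $-d,\dots,0$. So the
hypercohomology lies in degrees $-d,\dots,d$. For $d=0$ it is the ring of
functions on the critical scheme. Now apply Theorem~\ref{Thm: main},(2).
\end{proof}

\begin{corollary}\label{Cor: BTT}
The differential graded Lie algebra
$R\Gamma(\X_\eta,(\Theta^\bullet,\iota_{dW}))$, with the Schouten bracket and
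graded modulo two, is homotopy abelian. So the extended deformation space of
$(\X_\eta,W)$ is smooth, with tangent space of dimension $\dim H^*(\check X)$.
\end{corollary}

\begin{proof}
Via $\mathrm{vol}$, the de Rham differential is a Batalin-Vilkovisky operator on
polyvector fields, and hence on the Thom-Whitney resolution for our cover.
Freeness of $\cH$ over $\CC[[t,u]]$ is the degeneration property for this
operator. By \cite[Thm.\,4.14]{KKP08}, the degeneration property implies that
the Lie algebra is homotopy abelian.
\end{proof}

\begin{example}
Let $\check B$ be the momentum polytope of a smooth projective toric variety,
with one maximal cell. Then $B$ is its fan and $W$ is the sum of the monomials
of the rays. Theorem~\ref{Thm: main},(2) becomes the known statement that the
completed Jacobian ring is a flat deformation of the Stanley-Reisner
presentation \cite{Ir}.
\end{example}

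\begin{example}
For $n=2$, simple singularities are unimodular as soon as the corners of
$\check B$ are smooth. This covers the flat boundary models of smooth del Pezzo
and Hirzebruch surfaces in \cite[\S7, \S8.2]{CPS}. The Jacobian ring of any
such mirror of $dP_k$ has rank $k+3$, wherever the singular points are placed.
The counts of six, seven and nine critical points found there for $k=3,4,6$ are
consistent with this. For $\mathbb F_m$ the rank is four for every $m$,
including the cases $m>3$ in which \cite{CPS} does not compute the
superpotential.
\end{example}

\section*{Concluding remarks}

The proof uses the superpotential only through (D5). So Theorem~\ref{Thm: main}
holds for every function on $\X$ that agrees with $W$ modulo $t$. One expects
the broken line superpotential to be the choice for which $\star$ is the small
quantum product of $\check X$ in the direction of $L$. The theorem puts both
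products on the same cohomology ring and shows that they have the same classical
limit. Their equality in higher order remains open in this generality.

When the monodromy simplices are not standard, the generic fibers acquire
quotient singularities and Lemma~\ref{Lem: strata} acquires higher cohomology,
as in \cite{Ru}. A statement about rings would then have to include twisted
sectors on both sides. We have not treated this case.

\begin{thebibliography}{KKP08}

\bibitem[Bat]{Bat} V.~Batyrev, \emph{Quantum cohomology rings of toric
manifolds}, Ast\'erisque 218 (1993).

\bibitem[BG]{BG} W.~Bruns, J.~Gubeladze, \emph{Divisorial linear algebra of
normal semigroup rings}, Algebr.\ Represent.\ Theory 6 (2003).

\bibitem[CPS]{CPS} M.~Carl, M.~Pumperla, B.~Siebert, \emph{A tropical view on
Landau-Ginzburg models}, arXiv:2205.07753.

\bibitem[CP]{CP} I.~Cheltsov, V.~Przyjalkowski,
\emph{Katzarkov-Kontsevich-Pantev conjecture for Fano threefolds},
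arXiv:1809.09218.

\bibitem[CCIT]{CCIT} T.~Coates, A.~Corti, H.~Iritani, H.-H.~Tseng,
\emph{Hodge-theoretic mirror symmetry for toric stacks}, J.\ Differential Geom.\
114 (2020).

\bibitem[Da]{Da} V.~Danilov, \emph{The geometry of toric varieties}, Russian
Math.\ Surveys 33 (1978).

\bibitem[FFR]{FFR} S.~Felten, M.~Filip, H.~Ruddat, \emph{Smoothing toroidal
crossing spaces}, Forum Math.\ Pi 9 (2021).

\bibitem[FOOO]{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta, K.~Ono, \emph{Lagrangian
Floer theory and mirror symmetry on compact toric manifolds}, Ast\'erisque 376
(2016).

\bibitem[Gi]{Gi} A.~Givental, \emph{Homological geometry and mirror symmetry},
Proc.\ ICM Z\"urich 1994.

\bibitem[GS1]{GS1} M.~Gross, B.~Siebert, \emph{Mirror symmetry via logarithmic
degeneration data I}, J.\ Differential Geom.\ 72 (2006).

\bibitem[GS2]{GS2} M.~Gross, B.~Siebert, \emph{Mirror symmetry via logarithmic
degeneration data II}, J.\ Algebraic Geom.\ 19 (2010).

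\bibitem[GS3]{GS3} M.~Gross, B.~Siebert, \emph{From real affine geometry to
complex geometry}, Ann.\ of Math.\ 174 (2011).

\bibitem[HL]{HL} A.~Harder, S.~Lee, \emph{Irregular Hodge numbers of stacky
Clarke mirror pairs}, arXiv:2408.09016.

\bibitem[Ir]{Ir} H.~Iritani, \emph{A mirror construction for the big equivariant
quantum cohomology of toric manifolds}, Math.\ Ann.\ 368 (2017).

\bibitem[Jo]{Jo} S.~Johnston, \emph{Quantum periods, toric degenerations and
intrinsic mirror symmetry}, preprint, 2025.

\bibitem[Ka]{Ka} K.~Kato, \emph{Logarithmic structures of Fontaine-Illusie}, in:
Algebraic analysis, geometry, and number theory, Johns Hopkins Univ.\ Press,
1989.

\bibitem[KKP08]{KKP08} L.~Katzarkov, M.~Kontsevich, T.~Pantev, \emph{Hodge
theoretic aspects of mirror symmetry}, Proc.\ Sympos.\ Pure Math.\ 78 (2008).

\bibitem[KKP]{KKP} L.~Katzarkov, M.~Kontsevich, T.~Pantev,
\emph{Bogomolov-Tian-Todorov theorems for Landau-Ginzburg models}, J.\
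Differential Geom.\ 105 (2017).

\bibitem[Ru]{Ru} H.~Ruddat, \emph{Log Hodge groups on a toric Calabi-Yau
degeneration}, arXiv:0906.4809.

\bibitem[RS]{RS} H.~Ruddat, B.~Siebert, \emph{Period integrals from wall
structures via tropical cycles, canonical coordinates in mirror symmetry and
analyticity of toric degenerations}, Publ.\ Math.\ IH\'ES 132 (2020).

\bibitem[Sa]{Sa} C.~Sabbah, \emph{On a twisted de Rham complex}, Tohoku Math.\
J.\ 51 (1999).

\bibitem[St]{St} J.~Steenbrink, \emph{Limits of Hodge structures}, Invent.\
Math.\ 31 (1976).

\bibitem[Ts]{Ts} H.-M.~Tsoi, \emph{Cohomological properties of toric
degenerations of Calabi-Yau pairs}, doctoral thesis, Universit\"at Hamburg,
2013.

\end{thebibliography}

\end{document}
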